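\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\Ib}{\I_\bullet}
\newcommand{\Iw}{\I_\circ}
\newcommand{\wb}{w_\bullet}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tK}{\widetilde K}
\newcommand{\tk}{\widetilde k}
\newcommand{\ty}{\widetilde y}
\newcommand{\B}{\mathbf B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
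\newcommand{\sK}{\mathsf K}
\newcommand{\Usl}{\mathbf U_v(\mathfrak{sl}_2)}
\newcommand{\ov}{\overline}
\newcommand{\qbinom}[2]{\begin{bmatrix} #1\\#2 \end{bmatrix}}

\begin{document}

\title[A short proof of the Serre-Lusztig relations]{A short proof of the Serre-Lusztig relations for $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Serre-Lusztig relations for $\imath$quantum groups of arbitrary Kac-Moody type are deduced from an action of quantum $\mathfrak{sl}_2$ by $q$-commutators and the eigenvalues of a $2\times 2$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

In this note, we give a short proof of the main theorem of Chen, Letzter, Lu and Wang \cite[Theorem~4.1]{CLLW}. Let $\tUi$ be the universal $\imath$quantum group of an admissible pair $(\I=\Iw\cup\Ib,\tau)$ of Kac-Moody type, and let $i\neq j\in\Iw$ with $\tau i=i$. The theorem asserts that
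\begin{equation}\label{eq:main}
\sum_{r+s=1-na_{ij}}(-1)^r\,\B^{(r)}_{i,\ov p}\,B_j^n\,\B^{(s)}_{i,\ov p+\ov{na_{ij}}}=0,
\end{equation}
and that the same holds for the $\imath$divided powers of $B_j$ in place of $B_j^n$. We also prove the relations of higher degree \cite[Theorems~4.6--4.8]{CLLW}. The notation is recalled in Section~\ref{sec:prelim}.

\subsection{}

Serre type relations for quantum symmetric pairs go back to Letzter \cite{Le03} and Kolb \cite{Ko14}. General formulas which do not use $\imath$divided powers are given in \cite{DeC19, CKY21, KY21}.

For $\wb i=i$, the relation \eqref{eq:main} is due to Chen, Lu and Wang \cite{CLW18, CLW21}. They expand the $\imath$divided powers in a PBW basis and prove the resulting $q$-binomial identities, treating three types of $j$ in turn. The general case is reduced to this one in \cite{CLLW}, by means of a universality property of the structure constants.

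The work closest to ours is that of Carlini \cite{Ca23}, who found a conceptual proof of \eqref{eq:main} for $\wb i=i$. In that case $B_i$ lies in a copy of quantum $\mathfrak{sl}_2$, and he expresses \eqref{eq:main} through the adjoint action of one $\imath$divided power on a finite-dimensional module. His argument takes three results on $\imath$divided powers as input: their PBW expansion and their vanishing on simple modules, both from \cite{BeW18}, and their comultiplication formula from \cite{CW23}. It does not cover $\wb i\ne i$.

\subsection{}

Our proof needs none of these three results and no universality property, and it treats all $i$, $j$, $n$ and $\ov p$ together. It has three steps.
\begin{enumerate}
\item When $\wb i\neq i$, the two summands of $B_i$ no longer come from a quantum $\mathfrak{sl}_2$. The $q$-commutators with them nevertheless define an action of quantum $\mathfrak{sl}_2$, and $B_j^n$ lies in a finite-dimensional submodule with weights among $N,N-2,\dots,-N$, where $N=-na_{ij}$.
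\item Let $x$ and $y$ denote left and right multiplication by $B_i$, suitably normalized. On such a submodule, $y$ is given by a matrix with entries polynomial in $x$. At $x=[a]$ its eigenvalues are among the $[a+N-2k]$, $0\le k\le N$. This reduces to the $2\times2$ case $N=1$.
\item The left side of \eqref{eq:main} is a polynomial in $x,y$ applied to $B_j^n$. At $x=[a]$ this polynomial has exactly the roots $y=[a+N-2k]$.
\end{enumerate}
The inputs are the standard facts on quantum groups listed in \S\ref{subsec:QG} and the finite-dimensional representation theory of quantum $\mathfrak{sl}_2$.

\subsection{}

Several ideas are borrowed. Placing $B_j^n$ in a finite-dimensional module is Carlini's idea, and for $\wb i=i$ our action is a form of the adjoint action. The commutation relations in Lemma~\ref{lem:comm} are known (cf.\ \cite{Ko14, BW21}), and we reprove them. The spectrum in step (2) is that of Koornwinder's twisted primitive elements \cite{Koo93}, and finding it one tensor factor at a time is a familiar device; cf.\ \cite{KV98}. For the $q$-Onsager algebra, the product of quadratic polynomials behind step (3) occurs in \cite{BaV14, Ter18}. Our identity \eqref{eq:step} is a polynomial form of the induction step \cite[Proposition~3.2]{CLW21}, and the passage to higher degrees through a recursion also follows \cite{CLW21}. What we add is the action in step (1) for $\wb i\neq i$, the use of steps (2) and (3) in place of PBW and comultiplication formulas, and a short uniform check of the recursion.

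The note is organized as follows. Section~\ref{sec:prelim} contains the definitions and the commutation relations. The three steps are carried out in Section~\ref{sec:sl2}. In Section~\ref{sec:SL}, we deduce the Serre-Lusztig relations, first in minimal degree and then in all degrees.

\section{$\imath$Quantum groups and $\imath$divided powers}\label{sec:prelim}

\subsection{Quantum groups}\label{subsec:QG}

Let $(\I,\cdot)$ be a Cartan datum with Cartan matrix $(a_{kl})$ and simple roots $\alpha_k$, and put $q_k=q^{k\cdot k/2}$. The Drinfeld double $\tU=\U^+\otimes\tU^0\otimes\U^-$ is generated over $\Q(q)$ by $E_k,F_k$ and commuting elements $\tK_k,\tK_k'$. The relations are the quantum Serre relations and
\begin{gather*}
\tK_kE_l=q^{k\cdot l}E_l\tK_k,\qquad \tK_kF_l=q^{-k\cdot l}F_l\tK_k,\qquad
[E_k,F_l]=\delta_{kl}\frac{\tK_k-\tK_k'}{q_k-q_k^{-1}},\\
\tK'_kE_l=q^{-k\cdot l}E_l\tK'_k,\qquad \tK'_kF_l=q^{k\cdot l}F_l\tK'_k.
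\end{gather*}
The elements $\tK_k\tK_k'$ are central. Setting them equal to $1$ gives the quantum group $\U$, in which $\tK_k$ is written $K_k$. Lusztig's skew derivations $r_k,{}_kr$ of $\U^+$ lower weights by $\alpha_k$ and satisfy \cite[3.1.6]{Lus94}
\begin{equation}\label{eq:r}
[X,F_k]=\frac{r_k(X)\tK_k-\tK_k'\,{}_kr(X)}{q_k-q_k^{-1}}\qquad(X\in\U^+).
\end{equation}

Let $(\I=\Iw\cup\Ib,\tau)$ be an admissible pair \cite[Definition~2.3]{Ko14}. In particular, $\Ib$ is of finite type, its Weyl group has a longest element $\wb$, and $\tau$ is an involution of the Cartan datum with $\wb\alpha_l=-\alpha_{\tau l}$ for $l\in\Ib$. Write $T_w=T''_{w,+1}$ for the braid group operators on $\U$. We use the following standard facts.
\begin{enumerate}
\item[(Q1)] If $w\alpha_k>0$, then $T_w(E_k)\in\U^+$ \cite[40.1.2]{Lus94}.
\item[(Q2)] Let $X\in\U^+$. If $T_k(X)\in\U^+$, then ${}_kr(X)=0$. If $T_k^{-1}(X)\in\U^+$, then $r_k(X)=0$ \cite[38.1.6]{Lus94}.
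\item[(Q3)] The algebra $\U^+$ has no zero divisors. The only elements of $\U^+$ killed by all the $r_k$ are the scalars \cite[1.2.15]{Lus94}.
\item[(Q4)] For $l\in\Ib$, we have $T_{\wb}(F_{\tau l})=-K_l^{-1}E_l$ \cite[Lemma~3.4]{Ko14}.
\end{enumerate}

\subsection{The $\imath$divided powers}

For $k\in\Iw$, put
\[
\cE_k=T_{\wb}(E_{\tau k})\in\U^+,\qquad G_k=\cE_k\tK_k',\qquad B_k=F_k+G_k,\qquad \tk_k=\tK_k\tK'_{\tau k}.
\]
The subalgebra $\tUi\subset\tU$ is generated by the $B_k$ and $\tk_k$, together with $E_l,F_l,\tK_l,\tK_l'$ for $l\in\Ib$.

From now on we fix $i\in\Iw$ with $\tau i=i$, and write
\[
v=q_i,\qquad [m]=\frac{v^m-v^{-m}}{v-v^{-1}},\qquad \{m\}=v^m+v^{-m},\qquad c=c_i=v\,\tk_i\,r_i(\cE_i).
\]
The element $c$ commutes with $B_i$; see Lemma~\ref{lem:comm}(4). For $\ov p\in\Z_2$, the $\imath$divided powers of \cite[\S2.1]{CLLW} are given by $\B^{(0)}_{i,\ov p}=1$ and
\begin{equation}\label{eq:DP}
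B_i\B^{(r)}_{i,\ov p}=[r+1]\B^{(r+1)}_{i,\ov p}+
\begin{cases}[r]\,c\,\B^{(r-1)}_{i,\ov p}&\text{if }\ov r=\ov p,\\ 0&\text{if }\ov r\ne\ov p.\end{cases}
\end{equation}

\subsection{Commutation relations}

Give $\tU$ a $\Z$-grading by setting $|E_k|=a_{ik}=-|F_k|$ for $k\in\Iw$, with all other generators in degree $0$. In particular, the black nodes do not contribute to the degree, and $|G_k|=a_{i,\tau k}=a_{ik}$.

Let $\cZ$ be the subalgebra generated by the $E_l$ $(l\in\Ib)$ and the central elements $\tK_k\tK_k'$. It lies in degree $0$, and it contains $c$ for weight reasons.

\begin{lem}\label{lem:comm}
Let $j\in\Iw$ with $j\neq i$, and put $a=-a_{ij}$.
\begin{enumerate}
\item $F_jG_i=v^{a}G_iF_j$ and $G_jF_i=v^{-a}F_iG_j$.
\item $\sum_{r+s=a+1}(-1)^r\qbinom{a+1}{r}_v G_i^rG_jG_i^s=0$.
\item $v^{-1}G_iF_i-vF_iG_i=(c-\kappa)/(v-v^{-1})$, where $X\kappa=v^{2|X|}\kappa X$ for all homogeneous $X\in\tU$. If $\wb\alpha_i\ne\alpha_i$, then $\kappa=0$.
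\item $\cZ$ commutes with $c$, and with $F_k$ and $G_k$ for all $k\in\Iw$.
\item Left multiplication by $c$ is injective on $\tU$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\beta_k=\wb\alpha_{\tau k}$ for $k\in\I$. As $\wb\tau$ is an isometric involution, $\alpha_l\cdot\beta_k$ is symmetric in $k$ and $l$. In particular, it equals $-l\cdot k$ when $l\in\Ib$. For $k\in\Iw$, the element $\cE_k$ has weight $\beta_k\in\alpha_{\tau k}+\sum_{l\in\Ib}\Z\alpha_l$.

(1) For weight reasons, $\cE_i$ commutes with $F_j$ and $\cE_j$ commutes with $F_i$. The powers of $v$ come from $\tK_i'$ and $\tK_j'$.

(2) Move all the $\tK'$ in $G_i^rG_jG_i^s$ to the right. By the symmetry above, the resulting power of $q$ is independent of $r$. What remains is the image under $T_{\wb}$ of the quantum Serre relation for $E_i$ and $E_{\tau j}$.

(3) The left side equals $v[\cE_i,F_i]\tK_i'$, so \eqref{eq:r} gives the formula with $\kappa=v\tK_i'\,{}_ir(\cE_i)\tK_i'$. If $\wb\alpha_i\neq\alpha_i$, then $s_i\wb\alpha_i>0$. Hence $T_i(\cE_i)=T_{s_i\wb}(E_i)\in\U^+$ by (Q1), and $\kappa=0$ by (Q2). If $\wb\alpha_i=\alpha_i$, then $l\cdot i=\alpha_l\cdot\beta_i=-l\cdot i$ vanishes for all $l\in\Ib$. Hence $\cE_i=E_i$, $\kappa=v(\tK_i')^2$, and $X\tK_i'=v^{|X|}\tK_i'X$.

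(4) Let $l\in\Ib$. Then $E_l$ commutes with $F_k$. Applying $T_{\wb}$ to $[F_{\tau l},E_{\tau k}]=0$ and using (Q4), we get $E_l\cE_k=q^{-l\cdot k}\cE_kE_l$. Thus $E_l$ commutes with $G_k$. Finally, by the proof of (3), $c$ is either a scalar multiple of $v^{-1}G_iF_i-vF_iG_i$ or the central element $v\tk_i$.

(5) For $l\in\Ib$ we have $T_l^{-1}(\cE_i)=T_{s_l\wb}(E_i)\in\U^+$, so $r_l(\cE_i)=0$. For $k\in\Iw\setminus\{i\}$ we have $r_k(\cE_i)=0$ for weight reasons. Hence $r_i(\cE_i)\neq0$ by (Q3). The claim follows from (Q3) and the triangular decomposition.
\end{proof}

By (4), the centralizer of $c$ in $\tU$ is a graded subalgebra containing $\cZ$ and all $F_k,G_k$ $(k\in\Iw)$. Let $A$ be obtained from it by inverting $c$ and adjoining a central square root $c^{1/2}$ of degree $0$. By (5) the centralizer embeds in $A$, so it suffices to prove our identities in $A$. We put
\[
F=c^{-1/2}F_i,\qquad G=c^{-1/2}G_i,\qquad B=F+G=c^{-1/2}B_i,
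\]
and we make $A$ a module over the polynomial ring $\Q(q)[x,y]$ by
\[
x\cdot X=BX,\qquad y\cdot X=XB .
\]

\section{An action of quantum $\mathfrak{sl}_2$}\label{sec:sl2}

In this section, we construct the action and find a polynomial in $x,y$ which kills a given finite-dimensional submodule.

\subsection{The action}

A \emph{module} will mean a $\Z$-graded $\Q(q)$-vector space with operators $\se,\sff$ of degrees $2,-2$ such that
\begin{equation}\label{eq:sl2}
v\,\se\sff-v^{-1}\sff\se=\frac{\sK^2-1}{v-v^{-1}},
\end{equation}
where $\sK$ acts as $v^d$ in degree $d$. Relation \eqref{eq:sl2} is equivalent to
\[
[v^{-1}\se\sK^{-1},\sff]=\frac{\sK-\sK^{-1}}{v-v^{-1}}.
\]
So these are just the weight modules of type $1$ for $\Usl$, with the degrees as weights. We form tensor products with the standard comultiplication
\begin{equation}\label{eq:Delta}
\se\mapsto\se\otimes\sK+1\otimes\se,\qquad \sff\mapsto\sff\otimes\sK+1\otimes\sff,\qquad \sK\mapsto\sK\otimes\sK .
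\end{equation}

\begin{lem}\label{lem:action}
The operators
\[
\se(X)=XG-v^{|X|}GX,\qquad \sff(X)=XF-v^{|X|}FX
\]
make $A$ a module, and the multiplication $A\otimes A\to A$ is a module homomorphism.
\end{lem}

\begin{proof}
Let $|X|=d$ and put $C=v^{-1}GF-vFG$. In $(v\,\se\sff-v^{-1}\sff\se)(X)$ the terms $FXG$ and $GXF$ cancel, leaving $v^{2d}CX-XC$. By Lemma~\ref{lem:comm}(3), we have $C=(1-c^{-1}\kappa)/(v-v^{-1})$, and the two terms containing $\kappa$ cancel as well. This proves \eqref{eq:sl2}. The rule $\se(XX')=\se(X)\sK(X')+X\se(X')$ and its analogue for $\sff$ are immediate from the definitions.
\end{proof}

For $N\ge0$, say that a module has \emph{level $N$} if it is finite-dimensional and its weights are among $N,N-2,\dots,-N$. Let $A_N$ be the union of the submodules of $A$ of level $N$. It is a subspace of $A$.

\begin{lem}\label{lem:level}
We have $A_N\subset A_{N+2}$, $A_NA_M\subset A_{N+M}$ and $\cZ\subset A_0$. Moreover, $B_j\in A_{-a_{ij}}$ for all $j\in\Iw\setminus\{i\}$.
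\end{lem}

\begin{proof}
The first inclusion is clear, and the second follows from Lemma~\ref{lem:action}. The third holds because $\se$ and $\sff$ kill $\cZ$, by Lemma~\ref{lem:comm}(4).

Put $a=-a_{ij}$, so that $|F_j|=a$ and $|G_j|=-a$. Lemma~\ref{lem:comm}(1) says that $\se(F_j)=0=\sff(G_j)$. By the $q$-binomial theorem, the quantum Serre relation for $F_i,F_j$ and Lemma~\ref{lem:comm}(2) say that $\sff^{a+1}(F_j)=0=\se^{a+1}(G_j)$. Hence $F_j$ and $G_j$ generate submodules of level $a$.
\end{proof}

\subsection{Eigenvalues}

For a module $V$, put $J_V(x)=x\sK+\se+\sff$. This operator appears because, by the definition of $\se$ and $\sff$,
\begin{equation}\label{eq:right}
XB=B\,\sK(X)+\se(X)+\sff(X)\qquad(X\in A).
\end{equation}
Put $P_k(x,y)=x^2-\{k\}xy+y^2-[k]^2$. Since $[a+k]+[a-k]=\{k\}[a]$ and $[a+k][a-k]=[a]^2-[k]^2$, we have
\begin{equation}\label{eq:roots}
P_k([a],y)=(y-[a+k])(y-[a-k])\qquad(a,k\in\Z).
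\end{equation}

\begin{lem}\label{lem:spec}
If $V$ has level $N$ and $a\in\Z$, then
\[
\prod_{k=0}^N\big(J_V([a])-[a+N-2k]\big)=0.
\]
\end{lem}

\begin{proof}
On the two-dimensional simple module $L$ we have, in a suitable basis,
\[
J_L(x)=\begin{pmatrix}vx&1\\1&v^{-1}x\end{pmatrix}.
\]
Its characteristic polynomial is $P_1(x,y)$. So $J_L([a])$ has the two distinct eigenvalues $[a\pm1]$.

For any module $W$, \eqref{eq:Delta} gives
\[
J_{W\otimes L}(x)=J_W(x)\otimes\sK+1\otimes(\se+\sff).
\]
Thus, if $J_W([a])\xi=[b]\xi$, then $J_{W\otimes L}([a])$ acts on $\xi\otimes L$ as $J_L([b])$. By induction, $J_{L^{\otimes N}}([a])$ is diagonalizable with eigenvalues $[a+N-2k]$, $0\le k\le N$. Finally, $V$ is a direct sum of simple modules, each of which occurs in $L^{\otimes N}$.
\end{proof}

\subsection{The $\imath$Serre polynomial}\label{subsec:poly}

Fix $N\geq0$ and $\ov p\in\Z_2$. Let $\varepsilon_r=1$ if $\ov r=\ov p$, and $\varepsilon_r=0$ otherwise. Put $\delta_s=\varepsilon_{s+N}$. Define $b_r\in\Q(q)[x]$ and $b'_s\in\Q(q)[y]$ by $b_0=b'_0=1$ and
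\begin{equation}\label{eq:b}
xb_r=[r+1]b_{r+1}+\varepsilon_r[r]b_{r-1},\qquad yb'_s=[s+1]b'_{s+1}+\delta_s[s]b'_{s-1}.
\end{equation}
Comparison with \eqref{eq:DP} shows that
\begin{equation}\label{eq:dict}
\B^{(r)}_{i,\ov p}\,X\,\B^{(s)}_{i,\ov p+\ov N}=c^{(r+s)/2}\,(b_rb'_s)\cdot X\qquad(X\in A).
\end{equation}
Put $S_m(x,y)=\sum_{r+s=m}(-1)^rb_rb'_s$.

\begin{lem}\label{lem:factor}
We have
\[
[N+1]!\,S_{N+1}=\begin{cases}P_1P_3\cdots P_N&\text{if $N$ is odd},\\ (y-x)P_2P_4\cdots P_N&\text{if $N$ is even}.\end{cases}
\]
Hence $[N+1]!\,S_{N+1}([a],y)=\prod_{k=0}^N(y-[a+N-2k])$ for all $a\in\Z$.
\end{lem}

\begin{proof}
The second statement follows from the first by \eqref{eq:roots}. Since $S_0=1$ and $S_1=y-x$, it suffices to show that
\begin{equation}\label{eq:step}
P_{m+1}S_m=[m+1][m+2]S_{m+2}\qquad\text{for } m\equiv N+1 \pmod 2.
\end{equation}
If $r+s=m$, the parity condition gives $\varepsilon_r+\delta_s=1$, and \eqref{eq:b} yields
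\begin{align*}
x^2b_r&=[r+1][r+2]b_{r+2}+[r+1-\varepsilon_r]^2b_r,\\
y^2b'_s&=[s+1][s+2]b'_{s+2}+[s+1-\delta_s]^2b'_s,\\
xy\,b_rb'_s&=[r+1][s+1]b_{r+1}b'_{s+1}\\
&\qquad+\varepsilon_r[r][s+1]b_{r-1}b'_{s+1}+\delta_s[r+1][s]b_{r+1}b'_{s-1}.
\end{align*}
So $P_{m+1}S_m$ is a combination of the $(-1)^rb_rb'_s$ with $r+s=m+2$ or $r+s=m$.

For $r+s=m+2$, the coefficient is
\[
[r][r-1]+\{r+s-1\}[r][s]+[s][s-1]=[r+s][r+s-1],
\]
as one sees from $(v-v^{-1})^2[k][l]=\{k+l\}-\{k-l\}$.

For $r+s=m$, put $k=r+1-\varepsilon_r$ and $l=s+1-\delta_s$, so that $k+l=m+1$. The coefficient is
\[
[k]^2+\{k+l\}[k][l]+[l]^2-[k+l]^2=P_{k+l}([-k],[l]),
\]
which vanishes by \eqref{eq:roots}.
\end{proof}

\begin{prop}\label{prop:key}
We have $S_{N+1}\cdot X=0$ for all $X\in A_N$. Equivalently,
\[
\sum_{r+s=N+1}(-1)^r\,\B^{(r)}_{i,\ov p}\,X\,\B^{(s)}_{i,\ov p+\ov N}=0\qquad(X\in A_N).
\]
\end{prop}

\begin{proof}
Let $V\subset A$ be a submodule of level $N$ containing $X$. Define $\pi:\Q(q)[x]\otimes V\to A$ by $\pi(g\otimes X')=g(B)X'$, and regard $J_V(x)$ as a $\Q(q)[x]$-linear operator on $\Q(q)[x]\otimes V$. Then $B\pi(\xi)=\pi(x\xi)$, while $\pi(\xi)B=\pi(J_V(x)\xi)$ by \eqref{eq:right}. Therefore
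\[
S_{N+1}\cdot X=\pi\big(S_{N+1}(x,J_V(x))(1\otimes X)\big).
\]
The entries of the matrix $S_{N+1}(x,J_V(x))$ are polynomials in $x$. By Lemmas~\ref{lem:spec} and~\ref{lem:factor}, they vanish at the infinitely many points $x=[a]$. Hence they are zero. The two forms of the statement agree by \eqref{eq:dict}.
\end{proof}

\section{The Serre-Lusztig relations}\label{sec:SL}

\subsection{Relations of minimal degree}

\begin{thm}[{\cite[Theorem~4.1]{CLLW}}]\label{thm:min}
Let $i\ne j\in\Iw$ with $\tau i=i$, let $\ov p,\ov t\in\Z_2$, and let $n\ge0$. For $X=B_j^n$ and for $X=B_{j,\ov t}^{(n)}$, we have in $\tUi$
\[
\sum_{r+s=1-na_{ij}}(-1)^r\,\B^{(r)}_{i,\ov p}\,X\,\B^{(s)}_{i,\ov p+\ov{na_{ij}}}=0 .
\]
\end{thm}

Here $B_{j,\ov t}^{(n)}$ is the $\imath$divided power of \cite{BW21, CLW21}. Only its shape matters:
\begin{equation}\label{eq:shape}
B_{j,\ov t}^{(n)}\in\sum_{0\le 2k\le n}\cZ\,B_j^{n-2k}.
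\end{equation}
Indeed, it is $B_j^n/[n]_{q_j}!$ if $\tau j\ne j$, and it is given by \eqref{eq:DP} for the node $j$ if $\tau j=j=\wb j$. If $\tau j=j\ne\wb j$, it is defined in \cite[(5.12)]{BW21} as a linear combination of the elements $c_j^kD_{n-2k}$, where
\[
D_n=\sum_{a+b=n}q_j^{-ab}\frac{G_j^aF_j^b}{[a]_{q_j}!\,[b]_{q_j}!}.
\]
Lemma~\ref{lem:comm}(3)--(4) for the node $j$ gives $B_jD_n-[n+1]_{q_j}D_{n+1}\in\Q(q)\,c_jD_{n-1}$, so \eqref{eq:shape} holds in this case too.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
By Lemma~\ref{lem:level} and \eqref{eq:shape}, both choices of $X$ lie in $A_{-na_{ij}}$. Apply Proposition~\ref{prop:key}.
\end{proof}

\begin{rem}
Proposition~\ref{prop:key} also applies to $X=B_{j_1}\cdots B_{j_n}$, for any $j_1,\dots,j_n\in\Iw\setminus\{i\}$, with $N=-\sum_k a_{ij_k}$. For $\wb i=i$, these relations are due to Carlini \cite{Ca23}.
\end{rem}

\begin{example}
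If $a_{ij}=-1$ and $n=1$, the relation is $P_1\cdot B_j=0$, that is,
\[
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=cB_j .
\]
It is the Cayley-Hamilton identity for the matrix $J_L(x)$.
\end{example}

\subsection{Definition of $\ty_m$ and $\ty'_m$}

Let $j,n,\ov p$ and $X$ be as in Theorem~\ref{thm:min}, and use the notation of \S\ref{subsec:poly} with $N=-na_{ij}$. Fix $e=\pm1$ and put $z=v^{-e}$. For $m\in\Z$, write $d=m-N$ and define
\begin{equation}\label{eq:Y}
Y_m(x,y)=\sum_{r+s+2u=m}(-1)^r z^{(d-1)(r+u)+(\delta_s-\varepsilon_r)u}\qbinom{(d-\varepsilon_r-\delta_s)/2}{u}_{v^2}b_rb'_s .
\end{equation}
The sum is over $r,s,u\ge0$, so $Y_m=0$ for $m<0$. The upper entry of the binomial coefficient is an integer, since $\varepsilon_r+\delta_s\equiv d\pmod 2$. Put
\[
\ty_m=c^{m/2}\,Y_m(x,y)\cdot X,\qquad \ty'_m=c^{m/2}\,Y_m(y,x)\cdot X .
\]
By \eqref{eq:dict}, these are the elements of $\tUi$ obtained from \eqref{eq:Y} on replacing $b_rb'_s$ by
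\[
c^u\,\B^{(r)}_{i,\ov p}\,X\,\B^{(s)}_{i,\ov p+\ov N}\qquad\text{and}\qquad c^u\,\B^{(s)}_{i,\ov p+\ov N}\,X\,\B^{(r)}_{i,\ov p},
\]
respectively. For $X=B^{(n)}_{j,\ov t}$, the element $\ty_m$ is $\ty_{i,j;n,m,\ov p,\ov t,e}$ of \cite[\S4.2]{CLLW}; the four sums displayed there correspond to the four values of $(\varepsilon_r,\delta_s)$. The element $\ty'_m$ is its mirror image; see Remark~\ref{rem:parity}.

\subsection{Relations of arbitrary degree}

\begin{thm}[{\cite[Theorem~4.6]{CLLW}}]
For every $u\geq0$, we have
\[
\sum_{r+s=N+1+2u}(-1)^r\,\B^{(r)}_{i,\ov p}\,X\,\B^{(s)}_{i,\ov p+\ov N}=0 .
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:key} to $X\in A_N\subset A_{N+2u}$.
\end{proof}

\begin{thm}[{\cite[Theorem~4.7]{CLLW}}]
For $m\in\Z$ and $d=m-N$, we have
\begin{equation}\label{eq:rec}
(z^{m+d}x-y)Y_m=-[m+1]Y_{m+1}+z^{m+d-1}[d-1]Y_{m-1}.
\end{equation}
Consequently,
\[
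z^{m+d}B_i\ty_m-\ty_mB_i=-[m+1]\ty_{m+1}+z^{m+d-1}[d-1]\,c\,\ty_{m-1}.
\]
\end{thm}

\begin{proof}
All binomial coefficients are in base $v^2$, and they vanish when the lower entry is negative. Fix $r,s,u\ge0$ with $r+s+2u=m+1$, and put
\[
\varepsilon=\varepsilon_r,\quad \delta=\delta_s,\quad h=\frac{d+1-\varepsilon-\delta}2,\quad H=\qbinom hu,\quad H'=\qbinom{h-1}{u-1}.
\]
We use $[2u]H=[2h]H'$, together with
\begin{equation}\label{eq:pascal}
z^{\mp u}\qbinom{h-1}{u}=z^{\pm u}H-z^{\pm(2h-u)}H',\qquad [k+1]-z^{\pm1}[k]=z^{\mp k}.
\end{equation}
We compare the coefficients of $(-1)^{r+1}z^{(d-1)(r+u)+(\delta-\varepsilon)u}\,b_rb'_s$ in \eqref{eq:rec}.

By \eqref{eq:b}, the coefficient in $z^{m+d}xY_m$ comes from the terms $(r-1,s,u)$ and $(r+1,s,u-1)$ of \eqref{eq:Y}. Simplified by \eqref{eq:pascal}, it is
\begin{multline*}
z^{m+1+(2\varepsilon-1)u}[r]\qbinom{h-1+\varepsilon}{u}+(1-\varepsilon)z^{m+2h-u}[r+1]H'\\
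=z^{m+1+u}[r]H+(1-\varepsilon)z^{s+u+2h-1}H'.
\end{multline*}
The coefficient in $-yY_m$ comes from the terms $(r,s-1,u)$ and $(r,s+1,u-1)$. It is
\begin{multline*}
z^{(1-2\delta)u}[s]\qbinom{h-1+\delta}{u}+(1-\delta)z^{u+1-2h}[s+1]H'\\
=z^{-u}[s]H+(1-\delta)z^{s+u+1-2h}H'.
\end{multline*}
Since $z^{r+u}[m+1]=z^{m+1+u}[r]+z^{s+u}[2u]+z^{-u}[s]$, the coefficient on the right side of \eqref{eq:rec} is
\begin{multline*}
z^{r+u}[m+1]H-z^{s+u+\varepsilon-\delta}[d-1]H'\\
=z^{m+1+u}[r]H+z^{-u}[s]H+z^{s+u}\big([2h]-z^{\varepsilon-\delta}[d-1]\big)H'.
\end{multline*}
So \eqref{eq:rec} follows from
\[
[2h]=(1-\varepsilon)z^{2h-1}+z^{\varepsilon-\delta}[2h-2+\varepsilon+\delta]+(1-\delta)z^{1-2h}.
\]
This is trivial for $\varepsilon=\delta=1$. In the other cases it is the second formula in \eqref{eq:pascal}, applied once or twice.
\end{proof}

\begin{thm}[{\cite[Theorem~4.8]{CLLW}}]
We have $\ty_m=0=\ty'_m$ whenever $m<0$ or $m>N$.
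\end{thm}

\begin{proof}
The case $m<0$ is trivial. For $m=N+1$ we have $d=1=\varepsilon_r+\delta_s$. Hence only $u=0$ contributes to \eqref{eq:Y}, and $Y_{N+1}=S_{N+1}$. The last term of \eqref{eq:rec} vanishes for $m=N+1$, so by induction $S_{N+1}$ divides $Y_m$ for all $m>N$. By Lemma~\ref{lem:factor} we have $S_{N+1}(y,x)=\pm S_{N+1}(x,y)$, so $S_{N+1}$ divides $Y_m(y,x)$ as well. Now apply Proposition~\ref{prop:key}.
\end{proof}

\begin{rem}\label{rem:parity}
For even $N$, the element $\ty'_m$ is $\ty'_{i,j;n,m,\ov p,\ov t,e}$ as printed in the arXiv version of \cite{CLLW}. For odd $N$, the printed formula needs a small correction: its summation conditions should compare $\ov r$ with $\ov p+\ov{na_{ij}}$, the label of the factor $\B^{(r)}$, and not with $\ov p$. It then becomes our $\ty'_m$ for the parity $\ov p+\ov N$. Without the correction, for $n=N=1$, $m=3$ and $\ov p=\ov0$, it equals the nonzero element $-zc(B_iB_j+zB_jB_i)$.
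\end{rem}

\begin{rem}
The same proofs apply to the $\imath$quantum group $\Ui\subset\U$ with nonzero parameters $\varsigma_k$. One takes $G_k=\varsigma_k\cE_kK_k^{-1}$ and $c=v\,\varsigma_i\,r_i(\cE_i)$.
\end{rem}

\end{document}
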